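\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\let\Re\undefined \let\Im\undefined
\DeclareMathOperator{\Re}{Re}
\DeclareMathOperator{\Im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{All thermodynamic limits of focusing NLS finite gap spectra: classification, average densities and fluxes}
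\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all large genus limits of the quasimomentum, quasienergy and higher real normalized differentials of the focusing nonlinear Schr\"odinger (fNLS) hierarchy. The only assumption is that the branch points stay bounded. The limits are characterized by a subharmonicity condition. As a result, the limits of the average densities are exactly the moments of the measures whose Green potential does not exceed $\Im z$.

If the limiting density of states has no condensed part, then all average fluxes converge as well, and they obey the soliton gas equation of state. In general the equation of state gives a sharp upper bound for the matrix of fluxes. The bound can be strict: limits with the density of states of the plane wave attain every kurtosis between $1$ and $2$.
\end{abstract}

\tableofcontents

\section{Introduction and statement of results}\label{sec-intro}

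A soliton gas is an infinite ensemble of interacting solitons, and a breather gas is such an ensemble on a nonzero background. Both are basic models of integrable turbulence \cite{Za}. For the fNLS equation
\begin{equation}\label{NLS}
i\psi_t+\psi_{xx}+2|\psi|^2\psi=0,
\end{equation}
El and Tovbis \cite{ET}, following \cite{El}, obtained these gases formally as \emph{thermodynamic limits} of finite gap solutions with many thin spectral bands. A soliton gas is then described by the nonlinear dispersion relations (NDR)
\begin{equation}\label{NDR}
G(u\lambda)+\sigma u=\Im z,\qquad G(v\lambda)+\sigma v=-2\Im z^2 .
\end{equation}
They hold on the support of a reference measure $\lambda$ in the upper half-plane $\C^+$. Here $u$ is the density of states (DOS), $v$ is the density of fluxes, $\sigma\ge0$ is given, and
\[
G\mu(z)=\int\log\Bigl|\frac{z-\bar\zeta}{z-\zeta}\Bigr|\,d\mu(\zeta).
\]
The case $\sigma\equiv0$ is called a condensate.

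A finite set $E\subset\C^+$ defines the Riemann surface $\mathfrak R_E$ of the function $\prod_{\alpha\in E}\sqrt{(z-\alpha)(z-\bar\alpha)}$. For $j\in\N$ let $dq_j$ be the differential on $\mathfrak R_E$ with real periods whose only poles lie over $z=\infty$, where
\begin{equation}\label{dq}
dq_j=\pm\Bigl(jz^{j-1}-\sum_{m=1}^\infty\frac{I_{m,j}(E)}{z^{m+1}}\Bigr)dz .
\end{equation}
The upper sign refers to the main sheet. The differential $dp=dq_1$ is the quasimomentum. The numbers $I_m=I_{m,1}$ are the average densities of the finite gap solutions on $\mathfrak R_E$, and $I_{m,j}$ are, up to normalization, their average fluxes under the $j$th flow of the hierarchy \cite{FL,TW}.

Tovbis and Wang \cite[Theorem 1.1, Corollary 1.2]{TW} proved that
\begin{equation}\label{TW}
I_m(E_N)\to2\int u(\zeta)\Im\zeta^m\,d\lambda(\zeta)
\end{equation}
for soliton gases. They also obtained analogous formulae for breather gases and for fluxes. Their theorems have hypotheses of two kinds. First, apart from at most one permanent band, the points of $E_N$ are the endpoints of $N$ rapidly shrinking bands with mutual distances at least $c/N$. Second, the discrete measure of the wavenumbers is assumed to converge to a solution of the NDR, and the same is assumed about the frequencies of each flow. They verify the second hypothesis, with a rate, for the wavenumbers of a soliton gas on a contour with $\sigma>0$ and H\"older continuous $u$. The solvability of \eqref{NDR} was established in \cite{KT}. Later work treats realizations of gases with thin bands \cite{JT} and extremal properties of the spectrum at fixed genus \cite{BT}.

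Here we assume only that the sets $E_N$ lie in a fixed half-disc
\[
D_r=\{z\in\C^+:|z|<r\}.
\]
The branch points need not come in close pairs. They may cluster at any scale and may approach $\R$, and any number of bands may stay large. We call any limit obtained in this way a thermodynamic limit, and we find all of them.

Put $h_j=\Im\int dq_j$, with the integral taken from a branch point. The vector $H_E=(h_1,\dots,h_n)$ is a function of $z$ defined up to a common sign. For $a\in\R^n$, the number $|a\cdot H_E(z)|$ is the Lyapunov exponent at $z$ of the corresponding combination of flows. The following definition keeps three properties of $H_E$.

\begin{definition}\label{def-field}
A \emph{field} of class $\cH_n(r)$ is a map $H=(h_1,\dots,h_n)$ from $\C^+$ to $\R^n$, defined up to sign at each point, such that:
\begin{itemize}
\item[(H1)] $|a\cdot H|$ is subharmonic in $\C^+$ for every $a\in\R^n$;
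\item[(H2)] $H(z)\to0$ as $z$ tends to any point of $\R$;
\item[(H3)] for $|z|>r$, with a suitable choice of the sign and with real numbers $I_{m,j}=I_{m,j}(H)$,
\[
h_j(z)=\Im\Bigl(z^j+\sum_{m=1}^\infty\frac{I_{m,j}}{m z^m}\Bigr),\qquad j=1,\dots,n .
\]
\end{itemize}
We write $H_N\to H$ if the matrices $H_N\otimes H_N$ converge to $H\otimes H=(h_jh_k)$ in $L^1_{loc}$.
\end{definition}

Our main result is that a thermodynamic limit is subject to no other constraint.

\begin{theorem}\label{thm-main}
Let $n\in\N$ and $r>0$.

(i) The class $\cH_n(r)$ is compact and contains $H_E$ for every finite $E\subset D_r$. All the coefficients $I_{m,j}$ are continuous on it.

(ii) Every $H\in\cH_n(r)$ is the limit of a sequence $H_{E_N}$ with $E_N\subset D_r$.

Hence the possible limits of the array $(I_{m,j}(E_N))_{m\in\N,\,j\le n}$ are exactly the arrays $(I_{m,j}(H))$ with $H\in\cH_n(r)$.
\end{theorem}

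The \emph{DOS of a field} is the measure $\mu=\frac1{2\pi}\Delta|h_1|$ on $\C^+$. For $H_E$ it is the measure $\mu_E=\pi^{-1}|dp|$ on the Zakharov--Shabat spectrum $\{h_1=0\}$, cf.\ \cite{BT}. Convergence of measures always means convergence against functions from $C_c(\C^+)$. Let
\[
\cM=\{\mu\ge0 \text{ on }\C^+:\ \mu\text{ has bounded support and } G\mu\le\Im z\text{ in }\C^+\}.
\]

\begin{corollary}\label{cor-dens}
The DOS of every field belongs to $\cM$, and
\begin{equation}\label{dens}
|h_1|=\Im z-G\mu,\qquad I_m=2\int\Im\zeta^m\,d\mu(\zeta).
\end{equation}
Every sequence $E_N\subset D_r$ has a subsequence along which $\mu_{E_N}$ converges. Whenever $\mu_{E_N}\to\mu$, we have $\mu\in\cM$ and $I_m(E_N)\to2\int\Im\zeta^m d\mu$ for all $m$. Conversely, every $\mu\in\cM$ is such a limit for some $r$.
\end{corollary}

Formula \eqref{dens} is exact at every genus. It applies to soliton and breather gases alike, since a permanent band simply contributes to $\mu$. If $\mu=u\lambda\in\cM$, then the first relation in \eqref{NDR} holds $\mu$-a.e.\ with $\sigma=(\Im z-G\mu)/u\ge0$. Remark \ref{rem-TW} shows that, for the soliton gases of \cite{TW}, convergence of the wavenumbers to $\mu\in\cM$ implies $\mu_{E_N}\to\mu$.

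Next we ask whether the DOS determines the fluxes. The equation of state of El and Kamchatnov \cite{EK}, written for the $j$th flow, is
\begin{equation}\label{EoS}
G(s_j\mu)+(\Im z-G\mu)\,s_j=\Im z^j\qquad\mu\text{-a.e.}
\end{equation}
For $j=2$ it is the second relation in \eqref{NDR}, with $v=-2s_2u$. We call $\mu\in\cM$ \emph{uncondensed} if $G\mu<\Im z$ holds $\mu$-a.e. For a solution of \eqref{NDR} this means that $\sigma>0$ holds $\mu$-a.e.

\begin{theorem}\label{thm-flux}
Let $\mu\in\cM$ and $n\in\N$.

(i) Equation \eqref{EoS} has a unique solution $s_j\in L^\infty(\mu)$. The functions $\Im z^j-G(s_j\mu)$, $j\le n$, form a field $H^\mu$ with DOS $\mu$ and with coefficients
\[
I^\mu_{m,j}=2\int s_j(\zeta)\Im\zeta^m\,d\mu(\zeta).
\]

(ii) If $\mu$ is uncondensed, then $H^\mu$ is the only field with DOS $\mu$. Consequently, for arbitrary finite sets $E_N\subset D_r$, the convergence $\mu_{E_N}\to\mu$ implies
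\[
I_{m,j}(E_N)\to I^\mu_{m,j}\qquad\text{for all } m,j\in\N .
\]

(iii) For any $\mu\in\cM$, every field $H$ with DOS $\mu$ satisfies
\begin{equation}\label{ineq}
\sum_{j,k=1}^n a_ja_k\,I_{j,k}(H)\le\sum_{j,k=1}^n a_ja_k\,I^\mu_{j,k},\qquad a\in\R^n .
\end{equation}
Equality holds for all $a$ only if $H=H^\mu$.
\end{theorem}

Part (i) is a variant of the existence theorem of \cite{KT}, with $\mu$ prescribed instead of $\sigma$. Part (ii) shows that, for an uncondensed limit, the equation of state requires no hypothesis on the bands or on the frequencies. The next theorem shows that the word ``uncondensed'' cannot be dropped.

\begin{theorem}\label{thm-pw}
Let $d\mu_0=\frac{y\,dy}{\pi\sqrt{1-y^2}}$, $z=iy$, $0<y<1$, be the DOS of the plane wave $e^{2it}$. For every $b\in[-\frac14,0]$ there are finite sets $E_N\subset D_1$ with $\mu_{E_N}\to\mu_0$ and $I_{2,2}(E_N)\to b$. No $b>0$ is obtained in this way, in any $D_r$.
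\end{theorem}

These results have a statistical meaning. In our normalization the identification of \cite{FL} reads (cf.\ \cite[(4), (5)]{CERTRS})
\[
\langle|\psi|^2\rangle=2I_1,\quad \langle|\psi|^4-|\psi_x|^2\rangle=-\tfrac83I_3,\quad \langle|\psi|^4-2|\psi_x|^2\rangle=-4I_{2,2},
\]
where the brackets denote the space-time average of a finite gap solution. The kurtosis $\langle|\psi|^4\rangle/\langle|\psi|^2\rangle^2$ therefore equals $(I_{2,2}-\frac43I_3)/I_1^2$. By \eqref{ineq}, the soliton gas kurtosis computed in \cite{CERTRS} is the largest kurtosis of any thermodynamic limit with the same DOS. Since a kurtosis is at least $1$, Theorem \ref{thm-pw} shows that for the DOS $\mu_0$ the possible values form exactly the interval $[1,2]$.

The closest results in analysis concern Dirichlet problems in perforated domains. Many small holes produce a potential \cite{CM}. The limits of such problems are given by measures \cite{DM}, and a single positive solution determines the limit \cite{DG}. The case $n=1$ of Theorem \ref{thm-main} is an analogue of \cite{DM}, and Theorem \ref{thm-flux}(ii) is an analogue of \cite{DG}. A branch cut, however, imposes a change of sign rather than a Dirichlet condition. Theorem \ref{thm-pw} shows that this difference survives in the limit. We borrow the oscillating test functions of \cite{CM}, the smoothing of two-dimensional maps from \cite{SU}, and the logarithmic estimate used in \cite{BP}. Subharmonicity of Lyapunov exponents is classical \cite{CS}. Unlike \cite{TW}, we give no rates of convergence.

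Theorems \ref{thm-main}, \ref{thm-flux} and Corollary \ref{cor-dens} are proved in Section \ref{sec-main}, and Theorem \ref{thm-pw} in Section \ref{sec-pw}. Two approximation lemmas are proved in Appendix \ref{sec-app}.

\section{Background}\label{sec-back}

A holomorphic differential with real periods is zero, so $dq_j$ is unique. It is therefore odd under the exchange of sheets and Schwarz symmetric. The function $h_j$ is single valued and harmonic on $\mathfrak R_E$ away from $z=\infty$, and it is odd under the exchange of sheets. The sum of $h_j$ and its pullback by complex conjugation is constant and odd, hence zero. The points over $\R$ are fixed by conjugation, so $h_j=0$ there. This gives (H2) and (H3). Off $E$, the function $|a\cdot H_E|$ is locally the modulus of a harmonic function. It is continuous and vanishes on $E$, so (H1) holds. Thus $H_E\in\cH_n(r)$ if $E\subset D_r$. For $E=\emptyset$ we put $h_j=\Im z^j$.

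An \emph{$E$-function} is a function on the part of $\mathfrak R_E$ over $\C^+\setminus E$ that is odd under the exchange of sheets. For $|z|>r$ we identify it with its branch on the main sheet. The product of two $E$-functions is single valued. If $E\cap E'=\emptyset$, the product of an $E'$-function and an $(E\cup E')$-function is an $E$-function.

We extend every field by zero to $\C\setminus\C^+$ and write
\[
w_a=|a\cdot H|,\qquad w=|h_1|,\qquad\rho=|H|,\qquad M=H\otimes H .
\]
By (H1) and (H2), each $w_a$ is subharmonic in $\C$. So is $\rho$, which is a constant multiple of the mean of $w_a$ over $|a|=1$. The entries of $M$ are linear combinations of the functions $w_a^2$. The values of $M$ lie in the closed cone $\cK=\{\xi\otimes\xi:\xi\in\R^n\}$.

We use two standard facts about a subharmonic function $f\ge0$ in $\C$.
\begin{itemize}
\item[(S1)] Every point $z$ is a Lebesgue point of $f$. Indeed, the mean of $|f-f(z)|$ over a disc centered at $z$ is at most twice the mean of $(f-f(z))_+$, and $f$ is upper semicontinuous.
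\item[(S2)] For compact $K$, the quantities $\int_K|\nabla f|^2$ and $\Delta f(K)$ are bounded in terms of the supremum of $f$ on a neighborhood of $K$. A locally uniformly bounded family of such functions is precompact in $L^1_{loc}$, and its limit points are a.e.\ equal to subharmonic functions.
\end{itemize}
Integrals with no measure indicated are taken with respect to area.

Let $\cA$ be the class of locally bounded functions in $W^{1,2}_{loc}(\C)$ for which every point is a Lebesgue point. Let $\cA_c$ consist of those with compact support. The class $\cA$ is an algebra, it is stable under composition with locally Lipschitz functions, and it contains $w_a$, $\rho$ and the entries of $M$. The mollifications of $\phi\in\cA_c$ converge to $\phi$ in $W^{1,2}$ and boundedly at every point. Hence
\begin{equation}\label{test}
\int\phi\,d(\Delta f)=-\int\nabla\phi\cdot\nabla f,\qquad\phi\in\cA_c,
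\end{equation}
whenever $f\in W^{1,2}_{loc}$ and $\Delta f$ is a locally finite signed measure. Applying this to $f=w_a$ and to smooth multiples of $w_a$, we get
\begin{equation}\label{square}
\tfrac12\Delta w_a^2=|\nabla w_a|^2+w_a\Delta w_a .
\end{equation}

\section{The thermodynamic limits of fields, densities and fluxes}\label{sec-main}

\subsection{Proof of Theorem \ref{thm-main} part (i)}

\begin{lemma}\label{lem-bound}
Let $H\in\cH_n(r)$. For $R>2r$ we have $\rho\le C(n,R)\Im z$ in $D_R$. Moreover, $w\le\Im z$ in $\C^+$, and the branch in (H3) satisfies $h_1\ge\frac12\Im z$ for $|z|\ge2r$.
\end{lemma}

\begin{proof}
Fix $a\in\R^n$. Let $A(R)$ be the supremum of $w_a/\Im z$ on the half-circle $|z|=R$. It is finite by (H3). The maximum principle gives $w_a\le A(R)\Im z$ in $D_R$.

Put $f=\sum a_jz^j$ and $c=\sum j|a_j|R^{j-1}$, so that $|\Im f|\le c\Im z$ in $D_R$. The function $g=a\cdot H-\Im f$ is harmonic for $|z|>r$ and vanishes on $\R$ and at infinity. On $|z|=R/2$ it satisfies $|g|\le(A(R)+c)\Im z$. Comparison with the harmonic function $\Im z/|z|^2$ gives $|g|\le\frac14(A(R)+c)\Im z$ on $|z|=R$. Hence $A(R)\le c+\frac14(A(R)+c)$, that is, $A(R)\le\frac53c$.

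For $a=(1,0,\dots,0)$ we have $A(R)\to1$ as $R\to\infty$, so $w\le\Im z$. The same comparison now gives $|h_1-\Im z|\le2r^2\Im z/|z|^2$ for $|z|>r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}(i)]
Let $H_N\in\cH_n(r)$. By Lemma \ref{lem-bound} and (S2), along a subsequence $H_N\otimes H_N$ converges in $L^1_{loc}$ and a.e.\ to a matrix function $M$ with values in $\cK$. For each $a$, the function $(a^TMa)^{1/2}$ is a.e.\ equal to a subharmonic function $w_a$. By (S1) and polarization, $M$ has a representative for which every point is a Lebesgue point. This representative satisfies $M\in\cK$ and $a^TMa=w_a^2$ everywhere. So $M=H\otimes H$, where $H$ satisfies (H1). The bound of Lemma \ref{lem-bound} passes to the limit and gives (H2).

The functions $\sum_m I_{m,j}(H_N)/(mz^m)$ vanish at infinity and have uniformly bounded imaginary parts in $|z|>r$. Along a further subsequence they converge locally uniformly there. Hence $H$ satisfies (H3), with the limiting coefficients. These coefficients are determined by $M$, because $h_j=M_{1j}/\sqrt{M_{11}}$ for $|z|\ge2r$. This proves both compactness and continuity.
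\end{proof}

\subsection{A local form of the dispersion relations}

We show that (H1) forces all components of a field to satisfy one equation $\Delta h=\kappa h$ with a measure $\kappa\ge0$. Since $H$ is defined only up to sign, the equation is written for products of components. We fix any Borel choice of the sign.

\begin{proposition}\label{prop-local}
For every field $H$ there are vector functions $\nabla h_j\in L^2_{loc}(\C)$ such that, almost everywhere,
\begin{equation}\label{grad}
\nabla(h_jh_k)=h_j\nabla h_k+h_k\nabla h_j,\qquad a\cdot\nabla H=\sgn(a\cdot H)\nabla w_a .
\end{equation}
There is a Borel measure $\kappa\ge0$ on $\{\rho>0\}$, with $\rho^2\kappa$ locally finite in $\C$, such that
\begin{equation}\label{local}
\tfrac12\Delta(h_jh_k)=\nabla h_j\cdot\nabla h_k+h_jh_k\,\kappa\qquad\text{in }\C .
\end{equation}
On $\{w>0\}$ we have $w\kappa=2\pi\mu$, where $\mu$ is the DOS of $H$.
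\end{proposition}

\begin{proof}
The matrix $M$ is absolutely continuous on almost every horizontal and vertical line. So, a.e.\ on $\{\rho>0\}$, its partial derivatives are tangent to the manifold $\cK\setminus\{0\}$. They can then be written uniquely as
\[
\partial M=\partial H\otimes H+H\otimes\partial H .
\]
This defines $\nabla H$ on $\{\rho>0\}$. We put $\nabla H=0$ elsewhere. The first formula in \eqref{grad} follows, and so does the second one on $\{a\cdot H\ne0\}$. On $\{a\cdot H=0\}$ we have $Ma=0$, hence $0=\partial(Ma)=(a\cdot\partial H)H$ a.e., and so $a\cdot\nabla H=0$ a.e. Also $\nabla w_a=0$ a.e.\ there. Thus \eqref{grad} holds, $|a\cdot\nabla H|=|\nabla w_a|$, and $\nabla H\in L^2_{loc}$.

Let $Y=(\nabla h_j\cdot\nabla h_k)$ and $\nu=\frac12\Delta M-Y$. By \eqref{square},
\begin{equation}\label{nu}
a^T\nu a=w_a\Delta w_a\ge0\qquad\text{for all }a .
\end{equation}
So $\nu$ is a matrix measure. Its trace $\nu_0$ is carried by $\{\rho>0\}$, and $\nu=P\nu_0$ with $P(z)$ positive semidefinite of trace one. For compact $K$ and $|a|=1$, \eqref{nu} and (S2) give
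\[
\int_{K\cap\{w_a>0\}}\frac{a^TP(z)a}{|a\cdot H(z)|}\,d\nu_0(z)\le\Delta w_a(K)\le C_K .
\]
Integrate over the unit sphere. For $\nu_0$-a.e.\ $z$, the function $a^TP(z)a/|a\cdot H(z)|$ is then integrable in $a$. But $1/|a\cdot H(z)|$ is not integrable near any unit vector orthogonal to $H(z)$. Hence $a^TP(z)a=0$ for all $a\perp H(z)$, which means that $P=M/\rho^2$. We obtain \eqref{local} with $\kappa=\nu_0/\rho^2$. The last claim is \eqref{nu} for $a=(1,0,\dots,0)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-main} part (ii)}

The proof has two steps. We first replace $H$ by a smooth approximate solution of a Schr\"odinger equation on a surface of finite genus. We then produce the potential of this equation by adding exponentially thin bands. The two steps are the following lemmas, which are proved in Appendix \ref{sec-app}.

\begin{lemma}\label{lem-smooth}
Let $H\in\cH_n(r_0)$, $r_0<r'$ and $\delta>0$. There exist a finite set $E\subset D_{r'}$, a smooth $\R^n$-valued $E$-function $\tilde H$, a Borel set $\cB\subset D_{r'}$, and a bounded function $V_0\ge0$ vanishing outside $D_{r'}\setminus\cB$, such that:
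\begin{itemize}
\item[(a)] $\tilde H=H$ for $|z|\ge r'$, $\tilde H$ tends to zero on $\R$, and $\tilde H$, $\Delta\tilde H$ are bounded in $D_{r'}$;
\item[(b)] $|\tilde H|\le2\delta$ on $\cB$, and $\int_{\C^+\setminus\cB}|\Delta\tilde H-V_0\tilde H|\le\delta$;
\item[(c)] $\int_{\C^+}|\tilde H\otimes\tilde H-H\otimes H|\le C(r')\delta^2$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{lem-bands}
Let $r'<r$, let $E\subset D_{r'}$ be finite, and let $V\ge0$ be a bounded measurable function vanishing outside $D_{r'}$. Then some sequence $H_{E_N}$ with $E_N\subset D_r$ converges to a field $U\in\cH_n(r)$ with the following properties. It is an $E$-function, it has the expansion (H3) on the main sheet, and $\Delta U=VU$ in $\C^+\setminus E$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm-main}(ii)]
For $t<1$ the field $(t^jh_j(z/t))_{j\le n}$ belongs to $\cH_n(tr)$, and it tends to $H$ as $t\to1$. We may therefore assume that $H\in\cH_n(r_0)$ with $r_0<r'<r$. Apply Lemma \ref{lem-smooth}, and then apply Lemma \ref{lem-bands} with the same $E$ and with
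\[
V=V_0+\Lambda\mathbf 1_{\cB},\qquad\Lambda=\delta^{-1}\sup|\Delta\tilde H| .
\]
The $E$-function $X=U-\tilde H$ is bounded and tends to zero on $\R$ and at infinity. By elliptic regularity it is of class $C^1\cap W^{2,2}_{loc}$ off $E$. Kato's inequality for $f=(|X|-3\delta)_+$ gives
\[
\Delta f\ge\mathbf 1_{\{|X|>3\delta\}}\,\frac X{|X|}\cdot\Delta X\qquad\text{in }\C^+\setminus E .
\]
Put $\varrho=|\Delta\tilde H-V_0\tilde H|\,\mathbf 1_{\C^+\setminus\cB}$. Off $\cB$ we have $\Delta X=V_0X-(\Delta\tilde H-V_0\tilde H)$, so the right side is at least $-\varrho$. On $\cB\cap\{|X|>3\delta\}$ we have $\Delta X=\Lambda(X+\tilde H)-\Delta\tilde H$, so the right side is at least
\[
\Lambda(|X|-|\tilde H|)-|\Delta\tilde H|\ge\Lambda\delta-|\Delta\tilde H|\ge0 .
\]
Thus $f-\frac1{2\pi}G\varrho$ is subharmonic in $\C^+\setminus E$. It is bounded, so the points of $E$ are removable. The maximum principle gives $f\le\frac1{2\pi}G\varrho$.

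Since $\int\varrho\le\delta$, it follows that $\int_{D_R}|X|\le C_R\delta$ for every $R$, with $C_R$ independent of $\delta$. Together with (c), this shows that $U\otimes U\to H\otimes H$ in measure on each $D_R$ as $\delta\to0$. By Lemma \ref{lem-bound} the convergence holds in $L^1_{loc}$. Each $U$ is a limit of finite gap fields, and therefore so is $H$.
\end{proof}

\subsection{Average densities}

\begin{proof}[Proof of Corollary \ref{cor-dens}]
By Lemma \ref{lem-bound} and (S2), the DOS $\mu$ of $H\in\cH_n(r)$ is finite and is carried by $|z|\le2r$. The function $\Im z-w$ is nonnegative, bounded and superharmonic in $\C^+$, and it vanishes on $\R$. By the Riesz decomposition it equals $G\mu$. Hence $\mu\in\cM$. For large $|z|$,
\begin{equation}\label{expand}
-G\mu(z)=\Im\sum_{m=1}^\infty\frac2{mz^m}\int\Im\zeta^m\,d\mu(\zeta),
\end{equation}
and \eqref{dens} follows.

Convergence of fields implies convergence of their DOS. The statements about sequences now follow from Theorem \ref{thm-main}(i). Conversely, let $\mu\in\cM$ be carried by $|z|\le r$. Then $\Im z-G\mu\in\cH_1(r)$, and Theorem \ref{thm-main}(ii) applies.
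\end{proof}

\begin{remark}\label{rem-TW}
Suppose that the branch points are the endpoints of segments with centers $z_l$ and half-lengths $d_l$. Suppose also that the discs $|z-z_l|\le3d_l$ are disjoint and that $\sum d_l\to0$. This covers the soliton gases of \cite{TW}. Let $f_N$ be the branch of $h_1$ on the main sheet cut along the segments. The flux $k_l$ of $\nabla f_N$ through the circle $|z-z_l|=2d_l$ is the period of $dp$ around the band, that is, its solitonic wavenumber.

On this circle $|f_N|\le C$ and $|\nabla f_N|\le C/d_l$. Green's formula then gives $\Delta f_N-\sum k_l\delta_{z_l}\to0$ as distributions in $\C^+$. The functions $f_N$ have locally uniformly bounded variation, so they are precompact in $L^1_{loc}$. If $\frac1{2\pi}\sum k_l\delta_{z_l}\to\mu\in\cM$, any limit point differs from $\Im z-G\mu$ by a bounded harmonic function that vanishes on $\R$. So $f_N$ and $|f_N|$ both tend to $\Im z-G\mu\ge0$, and $\mu_{E_N}\to\mu$.
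\end{remark}

\subsection{Average fluxes and the equation of state}

In this subsection the sign of $H$ is chosen so that $h_1=w\ge0$. By Lemma \ref{lem-bound} this agrees with (H3) for $|z|\ge2r$. We write $h=a\cdot H$ and
\[
Q(f,g)=\int\nabla f\cdot\nabla g+\int fg\,d\kappa .
\]
Here $\nabla h$ and $\kappa$ are those of Proposition \ref{prop-local}, and $\nabla(\varphi h)$ means $\varphi\nabla h+h\nabla\varphi$.

If $\varphi\in\cA$ vanishes on $\{w\le t\}$ for some $t>0$, then $\varphi h=\varphi\,(h_1h)/\max(w,t)$ belongs to $\cA$. By \eqref{grad}, $\nabla(\varphi h)$ is then its usual gradient. We use the cutoff functions
\[
\chi_t=\min\{1,(w/t-1)_+\}.
\]

\begin{lemma}\label{lem-weak}
If $\phi\in\cA_c$ and $|\phi|\le Cw$, then $Q(h,\phi)=0$.
\end{lemma}

\begin{proof}
Let $h'=a'\cdot H$. Testing \eqref{local} with $\varphi\in\cA_c$ gives
\begin{equation}\label{sym}
Q(h,\varphi h')+Q(h',\varphi h)=0 .
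\end{equation}
Suppose first that $\phi$ vanishes on $\{w\le t\}$, and put $\varphi=\phi/\max(w,t)$. With $h=h'=w$, \eqref{sym} gives $Q(w,\phi)=0$ for every such $\phi$. The function $\varphi h$ is of the same kind, so $Q(w,\varphi h)=0$. With $h'=w$, \eqref{sym} now gives $Q(h,\phi)=0$.

In general, apply this to $\chi_t\phi$ and let $t\to0$. We have
\[
\int\phi^2|\nabla\chi_t|^2\le4C^2\int_{\{t<w<2t\}\cap\operatorname{supp}\phi}|\nabla w|^2\to0,
\]
so $\chi_t\phi\to\phi$ in $W^{1,2}$. The term with $\kappa$ converges by dominated convergence, because $\rho^2\kappa$ is locally finite.
\end{proof}

\begin{lemma}\label{lem-dom}
If the DOS of $H\in\cH_n(r)$ is uncondensed, then
\begin{equation}\label{dom}
\rho\le C_*w\quad\text{in }D_{3r},
\end{equation}
where $C_*$ depends only on $n$ and $r$.
\end{lemma}

\begin{proof}
Let $\theta\in C_c^\infty(\C)$ equal $1$ on $D_{3r}$, and put $\phi=\theta^2\rho^2/(w+t)$. The measure $\Delta w$ does not charge $\{w=0\}\cap\C^+$, by assumption. It equals $w\kappa$ on $\{w>0\}$, and $\phi=0$ off $\C^+$. So $\int\phi\,d(\Delta w)\le\int\theta^2\rho^2d\kappa$. Now \eqref{test} and the Cauchy--Schwarz inequality give
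\[
\int\frac{\theta^2\rho^2|\nabla w|^2}{(w+t)^2}\le2\int\theta^2\rho^2\,d\kappa+4\int|\nabla(\theta\rho)|^2 .
\]
Letting $t\to0$, we see that $\rho^2|\nabla w|^2/w^2$ is integrable on $D_{3r}\cap\{w>0\}$. Therefore
\begin{equation}\label{cut}
\int_{D_{3r}}\rho^2|\nabla\chi_t|^2\le4\int_{D_{3r}\cap\{t<w<2t\}}\frac{\rho^2|\nabla w|^2}{w^2}\to0 .
\end{equation}

By Lemma \ref{lem-bound} there is $C_0=C_0(n,r)$ such that $|h_j|\le C_0w$ for $2r\le|z|\le3r$. Take $h=\pm h_j-C_0h_1$. The function $\chi_t^2h_+$, extended by zero outside $D_{3r}$, is admissible in Lemma \ref{lem-weak}. Since $\kappa\ge0$, that lemma gives
\[
\int_{D_{3r}}|\nabla(\chi_th_+)|^2\le\int_{D_{3r}}h_+^2|\nabla\chi_t|^2 .
\]
The right side tends to zero by \eqref{cut}. By the Poincar\'e inequality, $h_+=0$ a.e.\ on $D_{3r}\cap\{w>0\}$. So $\rho\le C_*w$ a.e.\ on this set, with $C_*=\sqrt n\,C_0$.

Finally, let $\phi=(\rho-C_*w)_+$ in $D_{3r}$ and $\phi=0$ elsewhere. Then $\phi\in\cA_c$. In $D_{3r}$ it vanishes a.e.\ on $\{w>0\}$ and equals $\rho$ on $\{w=0\}$. Hence
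\[
\int|\nabla\phi|^2=\int\nabla\phi\cdot\nabla\rho=-\int\phi\,d(\Delta\rho)\le0 .
\]
So $\phi=0$ a.e., and then everywhere, since $\phi\in\cA$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-flux}(i) and (ii)]
Let $s$ be the difference of two bounded solutions of \eqref{EoS}. Multiplying the homogeneous equation by $s$ and integrating against $\mu$, we get
\[
\frac1{2\pi}\int_{\C^+}|\nabla G(s\mu)|^2+\int(\Im z-G\mu)s^2\,d\mu=0 .
\]
Hence $s\mu=0$, and the solution is unique.

Next, let $H$ be any field with DOS $\mu$ that satisfies \eqref{dom}. The functions $C_*w\pm h_j=|C_*h_1\pm h_j|$ are subharmonic for $|z|<3r$, and $h_j$ is harmonic in $\C^+$ for $|z|>2r$. So $h_j\in\cA$, its gradient is the one in \eqref{grad}, and $\Delta h_j=2\pi s_j\mu$ in $\C^+$ with $|s_j|\le C_*$. The function $h_j-\Im z^j+G(s_j\mu)$ is bounded and harmonic in $\C^+$ and vanishes on $\R$. Thus
\begin{equation}\label{rep}
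h_j=\Im z^j-G(s_j\mu).
\end{equation}
Let $\varphi\in C_c^\infty(\C^+)$. By \eqref{test} and Lemma \ref{lem-weak},
\[
2\pi\int\varphi ws_j\,d\mu=-\int\nabla h_j\cdot\nabla(\varphi w)=\int\varphi wh_j\,d\kappa=2\pi\int\varphi h_j\,d\mu .
\]
In the last step we used that $h_j=0$ on $\{w=0\}$. So $ws_j=h_j$ holds $\mu$-a.e. By \eqref{dens} and \eqref{rep}, this is \eqref{EoS}. Hence $H=H^\mu$. The formula for $I^\mu_{m,j}$ follows from \eqref{expand} applied to $s_j\mu$.

By Lemma \ref{lem-dom}, every field with uncondensed DOS $\mu$ thus equals $H^\mu$. If $\mu_{E_N}\to\mu$, then all limit points of $H_{E_N}$ have DOS $\mu$. By compactness $H_{E_N}\to H^\mu$, for every $n$. This proves (ii).

It remains to prove existence for an arbitrary $\mu\in\cM$, carried by $|z|\le r$. For $0<t<1$ the measure $t\mu\in\cM$ is uncondensed. By Theorem \ref{thm-main}(ii) with $n=1$, it is a limit of measures $\mu_{E_N}$ with $E_N\subset D_r$. By Theorem \ref{thm-main}(i), it is then the DOS of a field in $\cH_n(r)$. These fields satisfy \eqref{dom} with a constant independent of $t$. Any limit point as $t\to1$ has DOS $\mu$ and satisfies \eqref{dom}, so the argument above applies to it.
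\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-flux}(iii)]
Enlarge $r$ so that $H,H^\mu\in\cH_n(r)$. Put $h=a\cdot H$ and $g=a\cdot H^\mu$. By \eqref{dom} and Lemma \ref{lem-bound}, $|g|\le Cw$ on bounded sets. The measures $\kappa$ of the two fields coincide on $\{w>0\}$, and $g=0$ elsewhere. For $\theta\in C_c^\infty(\C)$ we therefore have
\[
Q(h,\theta h)=Q(h,\theta g)=Q(g,\theta g)=0,
\]
with $Q$ defined by the measure $\kappa$ of $H$. The first identity is \eqref{sym}. The other two are Lemma \ref{lem-weak} for $H$ and for $H^\mu$.

Take $\theta=1$ on $D_R$, where $R>2r$. Outside $D_R$ the functions $h,g$ are harmonic, they vanish on $\R$, and $\kappa=0$. Integrating by parts there and combining the three identities, we find
\[
\int_{D_R}|\nabla h-\nabla g|^2+\int_{D_R}(h-g)^2d\kappa
=\int\bigl[(h-g)\,\partial_R(h-g)+h\,\partial_Rg-g\,\partial_Rh\bigr]|dz| .
\]
The last integral is over the half-circle $|z|=R$, and $\partial_R$ is the radial derivative. The first term in the brackets contributes $O(R^{-2})$. For the other two we use (H3) in the form
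\[
h(Re^{i\beta})=\sum_{m\ge1}\Bigl(a_mR^m-\frac{1}{mR^{m}}\sum_{j\le n}a_jI_{m,j}(H)\Bigr)\sin m\beta,
\]
where $a_m=0$ for $m>n$, together with the same formula for $g$. Letting $R\to\infty$, we obtain
\begin{equation}\label{identity}
\int_{\C^+}|\nabla h-\nabla g|^2+\int(h-g)^2\,d\kappa=\pi\sum_{j,k\le n}a_ja_k\bigl(I^\mu_{j,k}-I_{j,k}(H)\bigr).
\end{equation}
This proves \eqref{ineq}.

As in Lemma \ref{lem-weak}, the functions $\chi_thg$ converge in $W^{1,2}_{loc}$ to $hg$, and $\nabla(hg)=h\nabla g+g\nabla h$. Hence $\nabla(h-g)^2=2(h-g)(\nabla h-\nabla g)$. If equality holds in \eqref{ineq}, this gradient vanishes by \eqref{identity}, and so $h=g$.
\end{proof}

\section{Gases with the density of states of the plane wave}\label{sec-pw}

\begin{proof}[Proof of Theorem \ref{thm-pw}]
Let $R_0(z)=\sqrt{z^2+1}$, with the cut $[-i,i]$ and $R_0\sim z$ at infinity. For $0\le\vartheta\le1$ put
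\begin{equation}\label{family}
H^{(\vartheta)}=\bigl(\Im R_0,\ (1-\vartheta)\Im(zR_0)+\vartheta\Im z^2\bigr).
\end{equation}
The two boundary values on the cut are opposite, so each $|a\cdot H^{(\vartheta)}|$ is continuous in $\C^+$. Conditions (H2) and (H3) hold with $r=1$.

We check (H1). Off the cut, $a\cdot H^{(\vartheta)}$ is harmonic. The sub-mean inequality is trivial at the zeros of $a\cdot H^{(\vartheta)}$. These include $z=i$, and they include the whole cut if $a_2=0$ or $\vartheta=1$.

In the remaining case write $z=x+iy$, and multiply $H^{(\vartheta)}$ by $\sgn x$ near a point $iy$ with $0<y<1$. The function $\tilde R_0=R_0\sgn x$ is analytic there, and the field becomes
\[
\bigl(\Im\tilde R_0,\ (1-\vartheta)\Im(z\tilde R_0)+2\vartheta|x|y\bigr).
\]
On $x=0$ it equals $\bigl(0,(1-\vartheta)y\sqrt{1-y^2}\bigr)$. So $a\cdot H^{(\vartheta)}$ has the sign of $a_2$ nearby, and $\Delta|a\cdot H^{(\vartheta)}|$ is the nonnegative measure $4\vartheta|a_2|\,y\,dy$ on the cut. Thus $H^{(\vartheta)}\in\cH_2(1)$.

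The DOS of this field is $\frac1{2\pi}\Delta|\Im R_0|=\mu_0$ for every $\vartheta$. Since
\[
zR_0=z^2+\tfrac12-\tfrac18z^{-2}+\dots,
\]
we have $I_{2,2}=-(1-\vartheta)/4$. Theorem \ref{thm-main}(ii) gives the required sequences. Finally, $s_2=0$ solves \eqref{EoS} for $\mu_0$. So $I_{2,2}^{\mu_0}=0$, and \eqref{ineq} excludes $b>0$.
\end{proof}

\begin{remark}
For all these fields $I_1=\frac12$ and $I_3=-\frac38$, so the kurtosis is $1+\vartheta$. The case $\vartheta=0$ is the plane wave. The case $\vartheta=1$ is the bound state condensate, whose kurtosis $2$ was computed in \cite{CERTRS}. For $0<\vartheta<1$ the measure in \eqref{local} is
\[
d\kappa=\frac{4\vartheta}{1-\vartheta}\,\frac{dy}{\sqrt{1-y^2}} .
\]
It is carried by the band of the plane wave, which is where the spectrum of the Akhmediev breather gas of \cite{ET} lies. Since $h_1=0$ there, this measure changes the fluxes and leaves all the average densities unchanged.
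\end{remark}

\appendix

\section{Some approximation estimates}\label{sec-app}

\subsection{Approximation of a field by smooth $E$-functions}

\begin{proof}[Proof of Lemma \ref{lem-smooth}]
A subscript $\e$ on $M$, $Y$ or $\nu$ denotes convolution with a standard radial mollifier $\eta_\e$ supported in $|z|\le\e$. Here $Y$ and $\nu=M\kappa$ are as in the proof of Proposition \ref{prop-local}. Thus $\Delta M_\e=2Y_\e+2\nu_\e$. Put $\tau_\e=\tr M_\e$. Since $\rho^2$ is subharmonic, $\tau_\e\ge\rho^2$. The number $\delta$ is fixed, and $\e\to0$.

\emph{Step 1: smoothing.} As in \cite{SU}, the Poincar\'e inequality gives
\[
\dist(M_\e(z),\cK)^2\le C\int_{|\zeta-z|<\e}|\nabla M|^2\to0
\]
uniformly in $z\in D_{r'}$. Let $\Omega_\e=\{z\in D_{r'}:\tau_\e>\delta^2/4\}$. For small $\e$, the values of $M_\e$ on $\Omega_\e$ lie in a fixed compact set of symmetric matrices $A$ whose largest eigenvalue $\lambda_{\max}$ is positive and simple. For such $A$ put $\Psi(A)=\pm\sqrt{\lambda_{\max}}\,e$, where $e$ is a corresponding unit eigenvector. This is a smooth two-valued map, and $\Psi(\xi\otimes\xi)=\pm\xi$. By homogeneity, $2D\Psi(A)[A]=\Psi(A)$. Differentiating $\Psi((\xi+t\xi')\otimes(\xi+t\xi'))=\xi+t\xi'$ twice at $t=0$, we get
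\begin{equation}\label{second}
D^2\Psi(\xi\otimes\xi)[A',A']+2D\Psi(\xi\otimes\xi)[\xi'\otimes\xi']=0,\quad A'=\xi'\otimes\xi+\xi\otimes\xi' .
\end{equation}

On $\Omega_\e$ define $F_\e=\Psi(M_\e)$ and $V_\e=\tr\nu_\e/\tau_\e\ge0$. The chain rule gives
\begin{multline}\label{resid}
\Delta F_\e-V_\e F_\e=\Bigl\{\sum_{l=1}^2D^2\Psi(M_\e)[\partial_lM_\e,\partial_lM_\e]+2D\Psi(M_\e)[Y_\e]\Bigr\}\\
+2D\Psi(M_\e)[\nu_\e-V_\e M_\e].
\end{multline}
We claim that
\begin{equation}\label{L1}
\int_{\Omega_\e}|\Delta F_\e-V_\e F_\e|\to0 .
\end{equation}

A point with $\rho=0$ lies outside $\Omega_\e$ for small $\e$. At almost every point with $\rho>0$, the term in braces tends to zero by \eqref{grad} and \eqref{second}, because $Y=\sum_l\partial_lH\otimes\partial_lH$. On $\Omega_\e$ this term is bounded by $C(|\nabla M_\e|^2+|Y_\e|)$, and these functions converge in $L^1(D_{r'})$. By Vitali's theorem its contribution to \eqref{L1} tends to zero.

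For the last term of \eqref{resid} we write
\[
(\nu_\e-V_\e M_\e)(z)=\int\eta_\e(z-\zeta)\Bigl(\frac{M(\zeta)}{\rho^2(\zeta)}-\frac{M_\e(z)}{\tau_\e(z)}\Bigr)d\nu_0(\zeta).
\]
For $\e\le1$, its norm in $L^1(\Omega_\e)$ is at most
\[
\int_{|\zeta|\le r'+1}\ \sup_{z\in\Omega_\e,\ |z-\zeta|\le\e}\Bigl|\frac{M(\zeta)}{\rho^2(\zeta)}-\frac{M_\e(z)}{\tau_\e(z)}\Bigr|\,d\nu_0(\zeta),
\]
where an empty supremum is zero. Both matrices are positive semidefinite of trace one, so the integrand is bounded. It tends to zero at every $\zeta$ with $\rho(\zeta)>0$, because $\zeta$ is a Lebesgue point of $M$. Such points carry $\nu_0$. This proves \eqref{L1}.

\emph{Step 2: gluing.} Fix $r_0<r_1<r_2<r_3<r'$. By Lemma \ref{lem-bound}, the sets $\Omega_\e$ stay at a positive distance from $\R$ as $\e\to0$. On $\Omega_\e\cap\{|z|>r_1\}$ we therefore have $V_\e=0$, and one branch of $F_\e$ differs from the harmonic branch (H3) of $H$ by $o(1)$, uniformly with two derivatives. We use these two branches there.

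Choose smooth functions $\theta$ and $\chi$ with values in $[0,1]$. Let $\theta=1$ for $|z|\le r_2$ and $\theta=0$ for $|z|\ge r_3$. Let $\chi=0$ on $(-\infty,\delta^2]$ and $\chi=1$ on $[4\delta^2,\infty)$. Put
\[
\tilde H=\theta\,\chi(\tau_\e)F_\e+(1-\theta)H,\qquad
\cB=\{z\in D_{r'}:\tau_\e\le4\delta^2\},\qquad V_0=V_\e\mathbf 1_{D_{r'}\setminus\cB}.
\]
Property (a) is clear. On $\cB$ we have $|H|\le2\delta$ and $|\tilde H|\le2\delta$, because $|F_\e|^2$ and $\rho^2$ are at most $\tau_\e$.

On the open set $D_{r'}\setminus\cB$, the function $\Delta\tilde H-V_0\tilde H$ equals $\Delta F_\e-V_\e F_\e$ for $|z|<r_2$. It equals $\Delta(\theta(F_\e-H))=o(1)$ for $|z|>r_1$. With \eqref{L1}, this gives (b) for small $\e$. On the same set $\tilde H\otimes\tilde H-M_\e\to0$ uniformly, and $M_\e\to M$ in $L^1$. This gives (c). We now fix such an $\e$.

\emph{Step 3: the branch points.} Let $\Omega=\Omega_\e\cup\{z\in\C^+:|z|>r_1\}$. The branches of $F_\e$ form a double cover of $\Omega_\e$. The matching in Step 2 joins it with the trivial double cover of $\{|z|>r_1\}$. The result is an unbranched double cover $L$ of $\Omega$, on which $\tilde H$ is smooth and odd. The function $\tilde H$ vanishes outside the set
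\[
S=\{z\in\C^+:\tau_\e\ge\delta^2\text{ or }|z|\ge r_2\},
\]
and $S$ is at a positive distance from $\C^+\setminus\Omega$.

Tile $\C^+$ by closed squares that are much smaller than this distance and than $r_2-r_1$. Over each square contained in $\Omega$ choose a sheet of $L$. If the square lies in $\{|z|>r_1\}$, choose the sheet of (H3). Call a side a \emph{cut} if both adjacent squares lie in $\Omega$ and their chosen sheets differ over it. There are finitely many cuts, all in $D_{r_2}$.

Let $E$ be the set of vertices in $\C^+$ at which an odd number of cuts meet. If all four squares at a vertex lie in $\Omega$, this number is even, since $L$ is unbranched. So $E$ is at a positive distance from $S$. Glue two copies of $\C^+$ crosswise along the cuts. This gives the double cover of $\C^+$ branched exactly at $E$, which is the part of $\mathfrak R_E$ over $\C^+$. It coincides with $L$ over a neighborhood of $S$. Hence $\tilde H$ is a smooth $E$-function.
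\end{proof}

\subsection{Approximation of a potential by thin bands}

\begin{proof}[Proof of Lemma \ref{lem-bands}]
We adapt the argument of \cite{CM} to branched covers. Tile $\C^+$ by closed squares of side $\ell\to0$. Let $S_k$ be those squares that miss $E$ and have $V_k:=\int_{S_k}V>0$. There are $O(\ell^{-2})$ of them, and $V_k=O(\ell^2)$. Let $z_k$ be the center of $S_k$, and put
\[
T_k=\frac{2\pi}{V_k},\qquad d_k=\ell^2e^{-T_k},\qquad E'=\{z_k\pm d_k\},\qquad E_\ell=E\cup E' .
\]
For small $\ell$ we have $E_\ell\subset D_r$.

The formula $z=z_k+d_k\cosh(\xi+i\beta)$, with $|\xi|\le T_k$ and $\beta\in\R/2\pi\mathbb Z$, parametrizes the double cover of an ellipse in $S_k$, branched at $z_k\pm d_k$. The semi-axes of the ellipse are asymptotic to $\ell^2/2$, and the sheets are exchanged by $(\xi,\beta)\mapsto(-\xi,-\beta)$. We place $\xi=T_k$ on the main sheet. Define the $E'$-function $\omega$ to be $\xi/T_k$ over the $k$th ellipse and $\pm1$ outside the ellipses. Then
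\[
|\omega|\le1,\qquad\int|\nabla\omega|^2=\sum V_k\le\int V,
\]
and the ellipses have total area $O(\ell^2)$.

Let $h$ be a component of $H_{E_\ell}$, and consider the $E$-function $f=\omega h$. By Lemma \ref{lem-bound} and (S2), it is bounded in $W^{1,2}_{loc}(\C^+\setminus E)$, uniformly in $\ell$. Fix a disc in $\C^+\setminus E$ and a sheet of $\mathfrak R_E$ over it. Let $\phi$ be smooth and compactly supported in this disc. Since $h$ is harmonic on $\mathfrak R_{E_\ell}$,
\[
\int\nabla h\cdot\nabla(\omega\phi)=0 .
\]
Write $\langle\cdot\rangle_k$ for the mean in $\beta$ over the curve $\xi=T_k$. Integration in the variables $\xi,\beta$ gives
\[
\int\nabla\omega\cdot\nabla(h\phi)=\sum_kV_k\langle f\phi\rangle_k .
\]
Combining the last two identities, we get
\begin{equation}\label{osc}
\int\nabla f\cdot\nabla\phi+\sum_kV_k\langle f\phi\rangle_k=2\int h\,\nabla\omega\cdot\nabla\phi=O(\ell).
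\end{equation}

Let $g\in W^{1,2}(S_k)$. By the Cauchy--Schwarz inequality in $\xi,\beta$, the mean $\langle g\rangle_k$ differs from the mean of $g$ over the curve $\xi=T_k+\log\frac1{2\ell}$ by at most $C|\log\ell|^{1/2}\|\nabla g\|_{L^2(S_k)}$. This curve is an ellipse with semi-axes asymptotic to $\ell/4$. By the trace and Poincar\'e inequalities, the mean over it differs from the mean $\bar g_k$ over $S_k$ by at most $C\|\nabla g\|_{L^2(S_k)}$. Also $|\int_{S_k}Vg-V_k\bar g_k|\le C\ell^2\|\nabla g\|_{L^2(S_k)}$. Take $g=f\phi$ and sum over $k$. For small $\ell$ we obtain
\[
\Bigl|\sum_kV_k\langle f\phi\rangle_k-\int Vf\phi\Bigr|\le C\ell|\log\ell|^{1/2}\,\|\nabla(f\phi)\|_{L^2}\to0 .
\]

Along a subsequence, $\omega H_{E_\ell}$ converges to an $E$-function $U$, weakly in $W^{1,2}_{loc}$ and strongly in $L^2_{loc}$ on $\C^+\setminus E$. By \eqref{osc}, $\Delta U=VU$. By Theorem \ref{thm-main}(i) we may assume that $H_{E_\ell}$ converges in $\cH_n(r)$. Its limit is $\pm U$, because $|\omega|=1$ outside a set of area $O(\ell^2)$. For $|z|>r$ we have $\omega=1$ on the main sheet, so $U$ has the expansion (H3) there.
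\end{proof}

\end{document}
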